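\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill\rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Elliptic equations with source term and boundary measure data: a short proof of the capacitary criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bidaut-V\'eron, Hoang, Nguyen and V\'eron characterized, by a capacitary inequality on $\partial\Omega$, the nonnegative measures $\sigma$ for which
\[
-\Delta u=u^q\ \text{ in }\Omega,\qquad u=\varepsilon\sigma\ \text{ on }\partial\Omega
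\]
is solvable for small $\varepsilon>0$. Here $q>1$, and $\Omega$ is a half-space or a bounded $C^2$ domain. We give a short proof of their theorem which needs only classical facts about the linear problem and the Hardy--Littlewood maximal theorem. The same estimates give their existence result for the source term $|u|^{q_1-1}u|\nabla u|^{q_2}$.
\end{abstract}

\section{Introduction and main results}

Let $N\ge3$ and $n=N-1$. Throughout, $\Omega$ is either $\R^N_+=\R^n\times(0,\infty)$ or a bounded $C^2$ domain of $\R^N$, and $\rho(x)=\dist(x,\partial\Omega)$. We consider the problem
\begin{equation}\label{pb}
-\Delta u=u^q\ \text{ in }\Omega,\qquad u=\varepsilon\sigma\ \text{ on }\partial\Omega,
\end{equation}
where $q>1$, $\varepsilon>0$, and $\sigma$ belongs to the set $\mathfrak M^+(\partial\Omega)$ of nonnegative Radon measures on $\partial\Omega$. A function $u$ is a (very weak) solution of $-\Delta u=f$ with boundary datum $\sigma$ if $u$ and $\rho f$ are integrable on bounded subsets of $\Omega$ and
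\[
\int_\Omega u(-\Delta\psi)\,dx=\int_\Omega f\psi\,dx-\int_{\partial\Omega}\frac{\partial\psi}{\partial\mathbf n}\,d\sigma
\]
for every compactly supported $\psi\in C^2(\overline\Omega)$ vanishing on $\partial\Omega$. Here $\mathbf n$ is the outer normal.

Let $\GG[f]$ and $\PP[\sigma]$ be the Green and Poisson potentials, with kernels $G$ and $P$. We use three classical facts about the linear problem, see \cite{AG,MV,Zh}.
\begin{description}
\item[(L1)] If $\GG[|f|]$ and $\PP[|\sigma|]$ are finite a.e., then $\GG[f]+\PP[\sigma]$ is a solution.
\item[(L2)] If $f\ge0$ and $\sigma\ge0$, every nonnegative solution satisfies $u\ge\PP[\sigma]$ a.e. This is part of the Riesz--Martin representation.
\item[(L3)] For $x,y\in\Omega$ and $z\in\partial\Omega$,
\[
G(x,y)\asymp\min\left\{\frac1{|x-y|^{N-2}},\frac{\rho(x)\rho(y)}{|x-y|^N}\right\},\qquad
P(x,z)\asymp\frac{\rho(x)}{|x-z|^N}.
\]
\end{description}
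The constants in $\lesssim$, $\gtrsim$, $\asymp$ depend only on $N$, on the exponents, and on $\Omega$ with its charts, unless stated otherwise.

In bounded domains, Bidaut-V\'eron and Vivier \cite{BiVi} solved \eqref{pb} for $q<\frac{N+1}{N-1}$. Bidaut-V\'eron and Yarur \cite{BiYa} related solvability to the inequality $\GG[(\PP[\sigma])^q]\le C\,\PP[\sigma]$. The criterion in terms of boundary capacities is due to Bidaut-V\'eron, Hoang, Nguyen and V\'eron \cite{BHNV}; see \cite{GN} for later developments. The proof in \cite{BHNV} applies the theory of quasi-metric kernels of Kalton and Verbitsky \cite[Theorem 1.4]{KV}, after checking its hypotheses for a weighted Green kernel. It then identifies the resulting capacity by means of the dual definition of capacities and a quoted inequality of Wolff type. Our aim is a proof which quotes none of these results.

To state the theorems, let $0<\gamma<n$ and $p>1$. Let $I_\gamma(\xi)=|\xi|^{\gamma-n}$ and $G_\gamma$ be the Riesz and Bessel kernels of $\R^n$. Recall that $G_\gamma$ is positive, decays exponentially, and satisfies $G_\gamma(\xi)\asymp|\xi|^{\gamma-n}$ for $|\xi|\le2$, see \cite[Section 1.2]{AH}. For either kernel $k$ and $E\subset\R^n$, set
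\[
\Capa_{k,p}(E)=\inf\left\{\int_{\R^n}f^p\,d\xi:\ f\ge0,\ k*f\ge\chi_E\right\}.
\]
We identify $\R^n$ with $\R^n\times\{0\}$.

\begin{definition}\label{def}
If $\Omega$ is bounded, let $k=G_\gamma$. Fix diffeomorphisms $T_1,\dots,T_m$ from open sets $O_i\subset\R^N$ onto the unit ball, which send $O_i\cap\Omega$ onto the upper half-ball and $O_i\cap\partial\Omega$ onto its flat face. Fix also compact sets $K_i\subset O_i\cap\partial\Omega$ covering $\partial\Omega$. If $\Omega=\R^N_+$, let $k=I_\gamma$, $m=1$, $T_1=\mathrm{Id}$ and $K_1=\R^n$. In both cases, for $E\subset\partial\Omega$,
\[
\Capa^{\partial\Omega}_{\gamma,p}(E)=\sum_{i=1}^m\Capa_{k,p}\big(T_i(E\cap K_i)\big).
\]
\end{definition}

The following statement contains Theorems 1.2 and 1.5 of \cite{BHNV}. In the half-space, $\sigma$ need not be bounded. We leave aside the trivial case $\sigma=0$, where $u=0$ is a solution.

\begin{theorem}\label{main}
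Let $q>1$, $q'=\frac q{q-1}$ and $\sigma\in\mathfrak M^+(\partial\Omega)$, $\sigma\ne0$. The following statements are equivalent.
\begin{description}
\item[1.] There is $C>0$ such that $\sigma(K)\le C\Capa^{\partial\Omega}_{\frac2q,q'}(K)$ for all compact (equivalently, all Borel) sets $K\subset\partial\Omega$.
\item[2.] There is $C>0$ such that $\GG[(\PP[\sigma])^q]\le C\,\PP[\sigma]<\infty$ a.e.\ in $\Omega$.
\item[3.] Problem \eqref{pb} has a positive solution for $\varepsilon>0$ small enough.
\end{description}
Moreover, there is $C_0>0$, independent of $\sigma$, with the following property. If {\bf 1} or {\bf 2} holds with $C\le C_0$, then \eqref{pb} with $\varepsilon=1$ has a solution such that $\PP[\sigma]\le u\le2\PP[\sigma]$. Conversely, if \eqref{pb} with $\varepsilon=1$ has a positive solution, then {\bf 1} and {\bf 2} hold with constants independent of $\sigma$.
\end{theorem}

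The same estimates also give Theorems 1.3 and 1.6 of \cite{BHNV}.

\begin{theorem}\label{mixed}
Let $q_1,q_2\ge0$ with $q_2<2$ and $q:=q_1+q_2>1$. Let $\sigma$ be a signed Radon measure on $\partial\Omega$ such that $|\sigma|(K)\le C\Capa^{\partial\Omega}_{\frac{2-q_2}q,q'}(K)$ for some $C>0$ and all compact $K\subset\partial\Omega$. Then, for $\varepsilon>0$ small enough, the problem
\begin{equation}\label{pbm}
-\Delta u=|u|^{q_1-1}u|\nabla u|^{q_2}\ \text{ in }\Omega,\qquad u=\varepsilon\sigma\ \text{ on }\partial\Omega
\end{equation}
has a solution with $|u|+\rho|\nabla u|\lesssim\PP[|\sigma|]$.
\end{theorem}

Write $\sigma_E$ for the restriction of $\sigma$ to $E\cap\partial\Omega$. The proof of Theorem \ref{main} passes through the testing condition
\begin{equation}\tag{T}
\int_\Omega(\PP[\sigma_K])^q\rho\,dx\le A\,\sigma(K)\qquad\text{for all compact }K\subset\partial\Omega,
\end{equation}
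and consists of the implications ${\bf 1}\Leftrightarrow{\rm(T)}\Rightarrow{\bf 2}\Rightarrow{\bf 3}\Rightarrow{\rm(T)}$. Three observations keep it short.
\begin{itemize}
\item A solution dominates every $\varepsilon\PP[\sigma_K]$. So the elementary inequality of Brezis and Cabr\'e \cite{BC} applies to all these functions, and (T) is its value at one point. This replaces the iterations of \cite{KV} and the weighted norm inequality used at this stage in \cite{KV,GSV}.
\item H\"older's inequality in the normal variable turns a function on $\Omega$ into an admissible function for the boundary capacity. No dual definition of capacity is needed, and no comparison between charts.
\item The implication ${\rm(T)}\Rightarrow{\bf 2}$ reduces to Hardy's inequality on a half-line.
\end{itemize}

The ingredients are not new in themselves. The use of a testing condition, and the splitting of a potential into near and far parts, come from Maz'ya and Verbitsky \cite{MaVe} and from \cite{KV}. The comparison of Poisson and Bessel capacities is due to Verbitsky \cite[Appendix B]{Dyn}. Inequality \eqref{MW} below is a form of the Muckenhoupt--Wheeden inequality \cite{MW}, and we prove it by the level set argument familiar from Carleson measures and tent spaces \cite{CMS}. Lemma \ref{BC} is the inequality of \cite{BC}, extended to general kernels in \cite{GV}.

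\section{Integral estimates}

In this section $q>1$, $p=q'$ and $\sigma\in\mathfrak M^+(\partial\Omega)$. We fix $b>0$ such that
\[
\gamma:=\frac{b+1}q-1\in(0,n),
\]
and set
\[
d\nu=\rho^b\,dy,\qquad \HH[\sigma](y)=\int_{\partial\Omega}\frac{d\sigma(z)}{|y-z|^N}\asymp\frac{\PP[\sigma](y)}{\rho(y)}.
\]
We study the two conditions
\begin{align}
\sigma(K)&\le C\Capa^{\partial\Omega}_{\gamma,p}(K)&&\text{for all compact }K\subset\partial\Omega,\label{cap}\\
\int_\Omega(\HH[\sigma_K])^q\,d\nu&\le A\,\sigma(K)&&\text{for all compact }K\subset\partial\Omega.\label{test}
\end{align}
By inner regularity, \eqref{cap} extends to Borel sets. For Theorem \ref{main} one takes $b=q+1$; then $\gamma=\frac2q$ and \eqref{test} is (T) up to a constant. Other values of $b$ occur only in Section 4.

We treat the two kinds of domain together, with $\theta=1$ if $\Omega$ is bounded and $\theta=0$ if $\Omega=\R^N_+$. Given a chart $T_i$, set
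\[
U=\{\xi\in\R^n:\dist(\xi,T_i(K_i))<\delta\},\qquad Q=T_i^{-1}\big(U\times(0,2\delta)\big).
\]
If $\theta=0$ we take $\delta=\infty$, so that $Q=\Omega$. If $\theta=1$ we take $\delta>0$ so small that $\overline U\times[-2\delta,2\delta]$ lies in the open unit ball; then $T_i^{-1}$ is bi-Lipschitz on this set. For $y=T_i^{-1}(\xi,t)\in Q$ and $z=T_i^{-1}(\zeta,0)\in K_i$ we have
\begin{equation}\label{chart}
|y-z|\asymp t+|\xi-\zeta|,\qquad d\nu(y)\asymp t^b\,d\xi\,dt,
\end{equation}
whereas $|y-z|\asymp1$ for $y\in\Omega\setminus Q$ and $z\in K_i$. Functions on $Q$ are written in the coordinates $(\xi,t)$. Note that $b+1-Nq=(\gamma-n)q<0$.

\begin{lemma}\label{L1}
If \eqref{cap} holds, then \eqref{test} holds with $A\lesssim C^{q-1}$.
\end{lemma}

\begin{proof}
Let $g\ge0$ with $\|g\|_{L^p(\nu)}\le1$, and put $g^*(z)=\int_\Omega|y-z|^{-N}g(y)\,d\nu(y)$ for $z\in\partial\Omega$. In the chart $T_i$ define
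\[
f(\xi)=\chi_U(\xi)\left(\int_0^{2\delta}g(\xi,t)^p\,t^b\,dt\right)^{1/p},\qquad\text{so that }\ \|f\|_{L^p}\lesssim1.
\]
By scaling, $\int_0^\infty(t+r)^{-Nq}t^b\,dt=c\,r^{(\gamma-n)q}$ with $c<\infty$. Hence \eqref{chart} and H\"older's inequality in $t$ give, for $z=T_i^{-1}(\zeta,0)\in K_i$,
\[
g^*(z)\lesssim\int_U|\xi-\zeta|^{\gamma-n}f(\xi)\,d\xi+\theta\lesssim k*(f+\theta\chi_U)(\zeta),
\]
where the term $\theta$ accounts for $\Omega\setminus Q$. Since $\|f+\theta\chi_U\|_{L^p}\lesssim1$ in every chart, Definition \ref{def} gives $\Capa^{\partial\Omega}_{\gamma,p}(\{g^*>\lambda\})\lesssim\lambda^{-p}$ for all $\lambda>0$. By Fubini's theorem and \eqref{cap},
\[
\int_\Omega g\,\HH[\sigma_K]\,d\nu=\int_Kg^*\,d\sigma\lesssim\int_0^\infty\min\{\sigma(K),C\lambda^{-p}\}\,d\lambda=q\,C^{1/p}\sigma(K)^{1/q}.
\]
Taking the supremum over $g$ gives the result.
\end{proof}

\begin{lemma}\label{L2}
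If \eqref{test} holds, then \eqref{cap} holds with $C\lesssim A^{\frac1{q-1}}$.
\end{lemma}

\begin{proof}
It suffices to treat a compact set $K\subset K_i$ and to sum over $i$. Let $\mu$ be the image of $\sigma_K$ under $T_i$, let $B'_r(\xi)$ denote open balls of $\R^n$, and set
\[
M_\gamma\mu(\xi)=\sup_{0<r\le\delta}r^{\gamma-n}\mu(B'_r(\xi)).
\]
This function vanishes outside $U$. If $\xi\in U$, $r\le\delta$ and $r<t<2r$, then $\HH[\sigma_K](\xi,t)\gtrsim r^{-N}\mu(B'_r(\xi))$ by \eqref{chart}. Thus $(M_\gamma\mu(\xi))^q\lesssim\int_0^{2\delta}(\HH[\sigma_K](\xi,t))^q\,t^b\,dt$. If $\Omega$ is bounded we also have $\sigma(K)\lesssim\HH[\sigma_K]$ in $\Omega$. Therefore \eqref{test} yields
\begin{equation}\label{Mg}
\|M_\gamma\mu\|_{L^q}+\theta\,\sigma(K)\lesssim(A\,\sigma(K))^{1/q}.
\end{equation}

Let $0\le f\in L^p(\R^n)$. Let $f_r(\zeta)$ be its mean over $B'_r(\zeta)$, and let $Mf$ be its uncentered maximal function. We claim that
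\begin{equation}\label{MW}
\int_{\R^n}\int_0^\delta r^{\gamma-1}f_r(\zeta)\,dr\,d\mu(\zeta)\lesssim\int_{\R^n}Mf\cdot M_\gamma\mu\,d\xi.
\end{equation}
For $\lambda>0$, the function $d_\lambda=\min\{\delta,\dist(\cdot,\{Mf\le\lambda\})\}$ is finite and $1$-Lipschitz. If $r<\delta$ and $f_r(\zeta)>\lambda$, then $Mf>\lambda$ on $B'_r(\zeta)$, so $r\le d_\lambda(\zeta)$. Consequently
\[
\int_0^\delta r^{\gamma-1}f_r(\zeta)\,dr\le\frac1\gamma\int_0^\infty d_\lambda(\zeta)^\gamma\,d\lambda.
\]
If $|\xi-\zeta|<\frac12d_\lambda(\zeta)$, then $|\xi-\zeta|<d_\lambda(\xi)<2d_\lambda(\zeta)$. Hence
\[
d_\lambda(\zeta)^\gamma\lesssim\int_{\{\xi:\,|\xi-\zeta|<d_\lambda(\xi)\}}d_\lambda(\xi)^{\gamma-n}\,d\xi,
\]
and Fubini's theorem gives
\[
\int_{\R^n}d_\lambda^\gamma\,d\mu\lesssim\int_{\{d_\lambda>0\}}d_\lambda(\xi)^{\gamma-n}\mu\big(B'_{d_\lambda(\xi)}(\xi)\big)\,d\xi\le\int_{\{Mf>\lambda\}}M_\gamma\mu\,d\xi.
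\]
Integration in $\lambda$ proves \eqref{MW}.

Now $k(\xi)\lesssim\int_{|\xi|}^\delta r^{\gamma-n-1}dr$ for $|\xi|<\delta/2$. The remaining part of $k$, present only when $\theta=1$, belongs to $L^q$. Thus
\[
k*f(\zeta)\lesssim\int_0^\delta r^{\gamma-1}f_r(\zeta)\,dr+\theta\|f\|_{L^p}.
\]
Suppose that $k*f\ge1$ on $T_i(K)$. Integrate against $\mu$, and use \eqref{MW}, H\"older's inequality, the maximal theorem $\|Mf\|_{L^p}\lesssim\|f\|_{L^p}$ and \eqref{Mg}. We obtain
\[
\sigma(K)\lesssim\|f\|_{L^p}(A\,\sigma(K))^{1/q},
\]
that is, $\sigma(K)\lesssim A^{\frac1{q-1}}\|f\|_{L^p}^p$. It remains to take the infimum over $f$.
\end{proof}

\begin{lemma}\label{L3}
If \eqref{test} holds, then $H=\HH[\sigma]$ satisfies, everywhere in $\Omega$,
\begin{equation}\label{point}
\rho^bH^{q-1}\lesssim A\qquad\text{and}\qquad\GG[\rho^{b-1}H^q]\lesssim A\,\rho H.
\end{equation}
\end{lemma}

\begin{proof}
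Fix $x\in\Omega$. Let $B_s=\{y\in\overline\Omega:|y-x|\le s\}$ and $D=\operatorname{diam}\Omega\le\infty$. Put $\phi(s)=s^{-N}\sigma(B_s)$ for $s<2D$, and $\phi(s)=0$ otherwise. Since $a^{-N}\asymp\int_a^{2D}s^{-N-1}ds$ for $0<a\le D$, we have
\begin{equation}\label{tail}
H(x)\asymp\int_0^\infty\phi(s)\frac{ds}s,\qquad
\int_{\partial\Omega\setminus B_r}\frac{d\sigma(z)}{|x-z|^N}\lesssim\int_r^\infty\phi(s)\frac{ds}s.
\end{equation}

If $\phi(s)>0$, then $B_s$ meets $\partial\Omega$ and $s<2D$. By the regularity of $\partial\Omega$, the set $B_{2s}$ then contains a ball of radius $\asymp s$ on which $\rho\asymp s$. On that ball $\HH[\sigma_{B_s}]\gtrsim\phi(s)$, so \eqref{test} gives $s^{N+b}\phi(s)^q\lesssim A\,\sigma(B_s)$. Thus
\begin{equation}\label{growth}
s^b\phi(s)^q\lesssim A\,\phi(s)\qquad\text{for all }s>0.
\end{equation}
As $\phi(s)=0$ for $s<\rho(x)$, the first inequality in \eqref{point} follows from \eqref{tail} and \eqref{growth}.

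On $B_{\rho(x)/2}$ we have $\rho\asymp\rho(x)$ and $H\asymp H(x)$. Hence (L3) gives
\begin{equation}\label{split}
\frac{\GG[\rho^{b-1}H^q](x)}{\rho(x)}\lesssim\rho(x)^bH(x)^q+\int_{\rho(x)/2}^\infty\left(r^{-N}\int_{B_r}H^q\,d\nu\right)\frac{dr}r.
\end{equation}
We have just seen that the first term is $\lesssim A\,H(x)$. To estimate the second, let $r\ge\rho(x)/2$, so that $\nu(B_r)\lesssim r^{N+b}$. For $y\in B_r$ and $z\notin B_{2r}$ we have $|y-z|\ge\frac12|x-z|$. So \eqref{tail} gives $H\lesssim\HH[\sigma_{B_{2r}}]+\int_r^\infty\phi(s)\frac{ds}s$ on $B_r\cap\Omega$, and by \eqref{test}
\[
r^{-N}\int_{B_r}H^q\,d\nu\lesssim A\,r^{-N}\sigma(B_{2r})+r^b\left(\int_r^\infty\phi(s)\frac{ds}s\right)^q.
\]
Integrate the right-hand side over $(0,\infty)$ against $\frac{dr}r$. Its first term gives $\frac{2^N}NA\,H(x)$. For its second term, Hardy's inequality, \eqref{growth} and \eqref{tail} give
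\[
\int_0^\infty r^b\left(\int_r^\infty\phi(s)\frac{ds}s\right)^q\frac{dr}r\le\Big(\frac qb\Big)^q\int_0^\infty s^b\phi(s)^q\frac{ds}s\lesssim A\,H(x).
\]
(Hardy's inequality here is Minkowski's inequality applied to $\int_1^\infty\phi(r\tau)\frac{d\tau}\tau$.) With \eqref{split}, this completes the proof.
\end{proof}

\section{Proof of the main result}

\begin{lemma}[\cite{BC}]\label{BC}
Let $0\le u\in L^q_{loc}(\Omega)$ satisfy $-\Delta u\ge u^q$ in the sense of distributions. If $v$ is harmonic in $\Omega$ and $0\le v\le u$ a.e., then $\GG[v^q]\le\frac1{q-1}v$ everywhere in $\Omega$.
\end{lemma}

\begin{proof}
We may assume $v>0$. Let $\omega\Subset\Omega$ be a smooth domain. Let $w$ be the convolution of $u$ with a nonnegative radial mollifier whose support has radius less than $\dist(\omega,\partial\Omega)$. On $\overline\omega$ we have $w\ge v$ by the mean value property, and $-\Delta w\ge w^q$ by Jensen's inequality. The function $F=v^qw^{1-q}$ satisfies $0\le F\le v$ and
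\[
\Delta F=q(q-1)F\left|\frac{\nabla v}v-\frac{\nabla w}w\right|^2+(q-1)\Big(\frac vw\Big)^q(-\Delta w)\ge(q-1)v^q.
\]
So $v-F\ge0$ and $-\Delta(v-F)\ge(q-1)v^q$ on $\overline\omega$. By the maximum principle, $(q-1)\GG_\omega[v^q]\le v-F\le v$, where $\GG_\omega$ is the Green operator of $\omega$. Let $\omega$ increase to $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use Section 2 with $b=q+1$ and $\gamma=\frac2q<2\le n$.

\smallskip\noindent${\bf 1}\Rightarrow{\bf 2}$. Since $\rho^{b-1}(\HH[\sigma])^q\asymp(\PP[\sigma])^q$, Lemmas \ref{L1} and \ref{L3} show that $\PP[\sigma]$ is finite and that
\begin{equation}\label{quant}
\GG[(\PP[\sigma])^q]\lesssim C^{q-1}\PP[\sigma].
\end{equation}

\noindent${\bf 2}\Rightarrow{\bf 3}$. Suppose that $2^qC\varepsilon^{q-1}\le1$. Set $u_0=\varepsilon\PP[\sigma]$ and $u_{j+1}=\GG[u_j^q]+u_0$. This sequence is nondecreasing, and $u_j\le2u_0$ a.e.\ by induction, because $\GG[(2u_0)^q]\le2^qC\varepsilon^{q-1}u_0\le u_0$. Its limit satisfies $u=\GG[u^q]+u_0$ and $u_0\le u\le2u_0$, and it solves \eqref{pb} by (L1). If $C\le2^{-q}$ we may take $\varepsilon=1$. Together with \eqref{quant}, this provides the constant $C_0$.

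\smallskip\noindent${\bf 3}\Rightarrow{\bf 1}$. Let $u$ be a positive solution of \eqref{pb} for some $\varepsilon>0$. By (L2), $u\ge\varepsilon\PP[\sigma_K]$ for every closed set $K\subset\partial\Omega$. Lemma \ref{BC} gives
\begin{equation}\label{her}
\int_\Omega G(x,y)(\PP[\sigma_K](y))^q\,dy\le\frac{\varepsilon^{1-q}}{q-1}\int_KP(x,z)\,d\sigma(z)<\infty\qquad\text{for all }x\in\Omega.
\end{equation}
For $K=\partial\Omega$ this is {\bf 2}, with $C=\varepsilon^{1-q}/(q-1)$. Now let $K$ be compact.

If $\Omega$ is bounded, take for $x$ a point where $\rho$ is maximal. By (L3), $G(x,y)\gtrsim\rho(y)$ and $P(x,z)\lesssim1$, so \eqref{her} is (T) with $A\lesssim\varepsilon^{1-q}$.

If $\Omega=\R^N_+$, take $x=(0,t)$ and multiply \eqref{her} by $t^{N-1}$. By (L3), $t^{N-1}P(x,z)\lesssim1$ and $\liminf_{t\to\infty}t^{N-1}G(x,y)\gtrsim\rho(y)$. Fatou's lemma gives (T), again with $A\lesssim\varepsilon^{1-q}$.

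Lemma \ref{L2} now yields {\bf 1} with $C\lesssim\varepsilon^{-1}$. The case $\varepsilon=1$ is the last assertion of the theorem.
\end{proof}

\section{Extension to mixed source terms}

\begin{proof}[Proof of Theorem \ref{mixed}]
We use Section 2 for $|\sigma|$, with $b=q_1+1$, so that $\gamma=\frac{2-q_2}q\in(0,n)$. Constants may now depend on $C$. By Lemmas \ref{L1} and \ref{L3}, the function $H=\HH[|\sigma|]$ is locally bounded, and
\[
\GG[\rho^{q_1}H^q]\lesssim\rho H,\qquad\rho^{q_1}H^q\lesssim\rho^{-1}H.
\]
For $\lambda>0$, the set
\[
\mathcal E=\{u\in C^1(\Omega):\ |u|\le\lambda\rho H,\ |\nabla u|\le\lambda H\}
\]
is nonempty, convex, and closed for locally uniform $C^1$ convergence. For $u\in\mathcal E$, put $g(u)=|u|^{q_1-1}u|\nabla u|^{q_2}$ and $S(u)=\GG[g(u)]+\varepsilon\PP[\sigma]$. Since $|g(u)|\le\lambda^q\rho^{q_1}H^q$, we have
\[
|S(u)|\lesssim(\lambda^q+\varepsilon)\rho H,\qquad|\Delta S(u)|\lesssim\lambda^q\rho^{-1}H.
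\]
On the ball of center $x$ and radius $\rho(x)/2$, we have $\rho\asymp\rho(x)$ and $H\asymp H(x)$. We apply in this ball the scaled interior estimate, which bounds the $C^{1,1/2}$ norm of a function by the suprema of the function and of its Laplacian \cite[Theorem 8.32]{GT}. It shows that $S(\mathcal E)$ is relatively compact in $C^1(\Omega)$, and that
\[
\rho^{-1}|S(u)|+|\nabla S(u)|\le c(\lambda^q+\varepsilon)H,
\]
with $c$ independent of $u$, $\lambda$ and $\varepsilon$. Take $\lambda=2c\varepsilon$, with $\varepsilon$ so small that $2c\lambda^{q-1}\le1$ and $\lambda\le1$. Then $S(\mathcal E)\subset\mathcal E$.

If $u_j\to u$ in $\mathcal E$, then $g(u_j)\to g(u)$ a.e. (When $q_1=0$, use that $q_2>1$ and that $\nabla u=0$ a.e.\ on $\{u=0\}$.) By dominated convergence $S(u_j)\to S(u)$ pointwise, hence in $C^1(\Omega)$ by compactness. The Schauder--Tychonoff theorem gives a fixed point $u\in\mathcal E$. It solves \eqref{pbm} by (L1), and $|u|+\rho|\nabla u|\le2\lambda\rho H\lesssim\PP[|\sigma|]$.
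\end{proof}

\end{document}
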